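\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{strategy}[theorem]{Strategy}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Maker-Breaker percolation game with savings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Day and Falgas-Ravry asked whether the $(m,b)$ Maker-Breaker percolation game on $\ZZ^2$ has a critical ratio $b/m$, and suggested the value $1$ by analogy with the Harris--Kesten theorem. Their strategies need one player to be twice as strong as the other. We show that any advantage is enough, provided that the stronger player may save unused moves for later rounds.

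If $b \ge (1+\eps)m$, then Breaker wins in a number of rounds that depends only on $\eps$, and no initial boost rescues Maker. If $m>b$, then Maker wins with a finite boost, even on a slightly polluted board. In fact, the stronger player can keep all of the opponent's clusters bounded. The question for the game without savings remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The \emph{$(m,b)$ Maker-Breaker percolation game} on $\ZZ^2$ was introduced by Day and Falgas-Ravry~\cite{DF2}. In every round, Maker claims $m$ unclaimed edges of the square lattice and then Breaker claims $b$. Breaker wins if at some point the deletion of his edges leaves the origin in a finite component. Maker wins if this never happens. In the \emph{$c$-boosted} game, Maker has $c$ additional edges in the first round.

\begin{theorem}[Day and Falgas-Ravry~\cite{DF2}]\label{thm:DF}
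Maker wins the $(m,b)$-game on $\ZZ^2$ if $m \ge 2b$ or $m=b=1$. Breaker wins it if $b \ge 2m$.
\end{theorem}

The question that motivated their work is whether there is a critical ratio $\rho^*$ such that, for large $m$, Breaker wins when $b>(\rho^*+\eps)m$ and Maker wins when $b<(\rho^*-\eps)m$. The Harris--Kesten theorem~\cite{Harris,Kesten} says that bond percolation on $\ZZ^2$ has critical probability $1/2$. This suggests that $\rho^*=1$, so that the stronger player should win. Day and Falgas-Ravry put this forward as a guess, noting that there was too little evidence to call it a conjecture.

The factor $2$ in Theorem~\ref{thm:DF} arises because one new edge can add two edges to the boundary of a cluster. Dvo\v{r}\'ak, Mond and Souza~\cite{DMS1} named this the \emph{perimetric barrier}, and broke it by showing that Breaker wins when $b \ge (2-\frac1{14}+o(1))m$. They also proved that Breaker wins every boosted game with $b \ge 2m$. They asked for a win of Maker with $b>1$ and $m<2b$, and for a win of Breaker in the boosted game with $b<2m$.

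We study these questions when the stronger player is not obliged to use all of his or her moves at once.

\begin{definition}\label{def:save}
A player of bias $d$ \emph{may save} if he or she can claim any number of unclaimed edges in a turn, subject to having claimed at most $dt$ edges by the end of the $t$-th turn. For Maker in the $c$-boosted game the bound is $dt+c$.
\end{definition}

Saving does not increase the number of edges that a player receives. It only allows some of them to be placed later. This rule appears in~\cite{DMS1}, where the Maker of an auxiliary game may save. L\"uderssen, Nie\ss{}en and Rathke~\cite{LNR} studied it for Breaker under the name of a \emph{budget}. They showed that in the Chv\'atal--Erd\H{o}s triangle game a budget allows Breaker to match the classical lower bound on the threshold bias.

\subsection{Our results}

We prove that, with savings, the stronger player wins the percolation game however small the advantage is. We begin with Breaker.

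\begin{theorem}\label{thm:breaker}
For every $\eps>0$ there is $C>0$ with the following property. Let $b \ge (1+\eps)m$ and $c \ge 0$. If Breaker may save, then he wins the $c$-boosted $(m,b)$-game on $\ZZ^2$ within $C(1+c/m)$ rounds.
\end{theorem}

Taking $\eps=1/m$ shows that Breaker wins whenever $b>m$. Moreover, when $c=0$ he never holds more than $C$ turns' worth of moves, where $C$ depends only on $\eps$.

Our result for Maker also covers the \emph{$p$-polluted} board. Here every edge is kept (\emph{open}) with probability $p$ and deleted (\emph{closed}) otherwise, independently, and Maker chooses the origin after seeing the outcome.

\begin{theorem}\label{thm:maker}
For every $\eps>0$ there is an integer $C$ with the following property. Let $m \ge (1+\eps)b$. If Maker may save, then she wins the $Cb$-boosted $(m,b)$-game on $\ZZ^2$. Moreover, there is $p_0=p_0(\eps,b)<1$ such that for $p \ge p_0$ she almost surely wins this game on $p$-polluted $\ZZ^2$.
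\end{theorem}

For comparison, in the ordinary $(1,1)$-game Breaker almost surely wins on the $p$-polluted board for every $p<1$, while Maker wins the $(2,1)$-game for $p$ close to $1$; see~\cite{DMS2}.

Both theorems come from a single strategy, which controls all the clusters of the opponent at once. We state this for the \emph{king's lattice}, the graph on $\ZZ^2$ in which two points are adjacent if their $\ell_\infty$-distance is $1$. As we shall see, this contains the edge game on $\ZZ^2$ for both players.

\begin{theorem}\label{thm:clusters}
For every $\eps>0$ there is $C>0$ with the following property. Two players alternately claim vertices of the king's lattice. The first has bias $q$. The second has bias $d \ge (1+\eps)q$ and may save. Then the second player can ensure that every connected set of vertices claimed by the first has $\ell_\infty$-diameter less than $Cq$.
\end{theorem}

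In the \emph{crossing game}~\cite{DF1}, the board is a rectangular grid, and Maker wants to claim a path from its left side to its right side.

\begin{corollary}\label{cor:crossing}
For every $\eps>0$ there is $C>0$ with the following property. If $m \ge (1+\eps)b$ and Maker may save, then she wins the $(m,b)$ crossing game on every grid with at least $Cb$ rows, whatever its length. The same holds for the game of Hex.
\end{corollary}

Savings are necessary here. Day and Falgas-Ravry~\cite{DF1} proved that without them, if $m \le 2b-1$, then for any given number of rows Breaker wins the crossing game on all sufficiently long grids. So the factor $2$ is the true threshold for long crossings under the usual rules, and it disappears once Maker can choose when to play.

We stress that we do not determine $\rho^*$, or prove that it exists, for the game without savings. What our results show is that in the boosted game the weaker player can only win by exploiting the rule that unused moves are lost.

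\subsection{Tools and strategy}

Call the stronger player Defender and the weaker one Attacker. Suppose that Defender receives $\rho>1$ moves for each move of Attacker. A solid wall costs him one move per unit of length. We construct \emph{fences}, which are as impassable as walls but have an arbitrarily small initial cost per unit of length.

Suppose that thin fences of cost $\sigma$ are available. Defender takes a strip of large height $h$ and divides it into slots by solid vertical walls. Then he waits. Attacker needs $h$ moves to cross a slot, and by the time she has nearly made them he has earned nearly $\rho h$. This pays for a thin fence across the slot, even if the slot has width nearly $\rho h/\sigma$. The vertical walls can thus be placed that far apart, and the strip becomes a fence of cost about $\sigma/\rho$. We iterate this step.

Recursive barriers of this kind come from the angel problem. Conway~\cite{Conway} uses successively smaller barriers to trap an angel that always moves north. Kutz and P\'or~\cite{KP} use fences assembled from slots and thinner fences to trap any king of speed less than $2$, and we borrow their terminology. In both cases the opponent is a single piece, which must travel to any place it wants to attack. Our Attacker can play anywhere, in particular on a barrier that is still under construction. We therefore react to the number of her moves in a region and not to a position. We locate each fence only when it is needed, by averaging, and we build its walls in a single turn. This last step is where savings are used.

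\subsection{Organisation}

Section~\ref{sec:prelim} sets up an auxiliary game. We construct fences in Section~\ref{sec:fences} and assemble them in Section~\ref{sec:clusters}, where we prove Theorem~\ref{thm:clusters} and Corollary~\ref{cor:crossing}. Theorem~\ref{thm:breaker} is proved in Section~\ref{sec:breaker} and Theorem~\ref{thm:maker} in Section~\ref{sec:maker}. Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We call the vertices of the king's lattice \emph{cells}. Paths and connected sets of cells always refer to this lattice.

\begin{definition}[The $q$-cell game]
Attacker and Defender alternately claim unclaimed cells, with Attacker going first. In each turn Attacker claims at most $q$ cells, and Defender claims any finite number. We write $a(X)$ for the number of cells that Attacker currently owns in a set $X$, and $a$ for her total number of cells.
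\end{definition}

Our task is to bound the number of cells that Defender needs in terms of $a$. If a strategy asks him to claim a cell that he already owns, he skips it.

A \emph{box} is a set of cells $I \times J$, where $I$ and $J$ are finite intervals of integers. Its \emph{width} is $|I|$ and its \emph{height} is $|J|$. A \emph{crossing} of a box is a path inside it from its bottom row to its top row.

Given $n$, we tile the cells by translates of $\{0,\dots,n-1\}^2$, called \emph{blocks}. A \emph{brick} is a union of three consecutive blocks in a row or in a column. We call it horizontal or vertical accordingly. For vertical bricks, and for boxes inside them, we exchange the two coordinates in all definitions. Thus a crossing of a brick always joins its two long sides. For a block $Q$, let $Q^+$ be the $3n \times 3n$ box with the same centre. The four bricks along the sides of $Q^+$ form the \emph{frame} of $Q$.

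\subsection{Useful lemmas}

\begin{lemma}\label{lem:paths}
The following hold.
\begin{enumerate}
\item A crossing of a box $B$ has a cell in every row of $B$. It contains a crossing of every box $B' \subseteq B$ that has the same columns as $B$.
\item A path from a block $Q$ to a cell outside $Q^+$ contains a crossing of a brick in the frame of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step changes each coordinate by at most $1$, so a path cannot skip a row. For (i), stop the crossing at its first visit to the top row of $B'$, and keep the part from its last visit to the bottom row of $B'$ onwards.

For (ii), stop the path just before it first leaves $Q^+$. By symmetry, we may assume that it ends in the top row of $Q^+$. It starts below the top brick of the frame, so the part from its last visit to the bottom row of this brick is a crossing.
\end{proof}

The next lemma turns the edge game into a cell game. For an edge $e$ of $\ZZ^2$ with midpoint $(x,y)$, let
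\[
\phi(e) = \bigl(x+y+\tfrac12,\ x-y+\tfrac12\bigr).
\]

\begin{lemma}\label{lem:medial}
The map $\phi$ is a bijection from the edges of $\ZZ^2$ to the cells, and the $\ell_\infty$-distance between $\phi(e)$ and $\phi(f)$ is the $\ell_1$-distance between the midpoints of $e$ and $f$. Moreover:
\begin{enumerate}
\item if distinct edges $e,f$ share an endpoint or lie on a common face, then $\phi(e)$ and $\phi(f)$ are adjacent;
\item if $\phi(e)$ and $\phi(f)$ are at $\ell_1$-distance $1$, then $e$ and $f$ share an endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
The horizontal edges are mapped bijectively to the cells with even coordinate sum, and the vertical edges to those with odd sum. The statement about distances is the identity $\max\{|u+v|,|u-v|\}=|u|+|v|$. In (i), the midpoints are at $\ell_1$-distance $1$. In (ii), they differ by $(\pm\frac12,\pm\frac12)$, so the edges are perpendicular and meet.
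\end{proof}

From now on we identify $e$ with $\phi(e)$. By (i), the edges of a path in $\ZZ^2$ form a path of cells, and so do the edges crossed by a path in the dual lattice.

\section{Fences}\label{sec:fences}

Throughout this section we fix $1<\rho \le 2$ and $q \ge 1$, and we consider the $q$-cell game. Let
\[
\delta = \frac{\rho-1}{2(\rho+1)} \le \frac16, \qquad N = \lceil 4/\delta \rceil .
\]
The choice of $\delta$ gives
\begin{equation}\label{eq:delta}
1+2\delta = \rho(1-2\delta).
\end{equation}
For $k \ge 0$, set
\[
h_k = N^k q, \qquad \sigma_k = (1+\delta)^{-k}, \qquad s_k = \lceil h_k/\sigma_k \rceil .
\]
Note that $s_k \ge h_k$, and that for $k \ge 1$ we have
\begin{equation}\label{eq:h}
4q \le 4h_{k-1} \le \delta h_k .
\end{equation}
A box $B$ of height $h_k$ is \emph{light} if $a(B) \le (1-\delta)h_k$.

\begin{strategy}[Fence of level $k$]\label{str:fence}
On one of his turns, Defender may start a fence of level $k$ in any light box $B$ of height $h_k$.

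If $k=0$, he claims a whole row of $B$ in which Attacker has no cell.

If $k \ge 1$, he plays as follows.
\begin{enumerate}[label=(\arabic*)]
\item He chooses a residue $r$ such that Attacker has no cell of $B$ in a column $x \equiv r \pmod{s_k}$. He claims all the cells of $B$ in these columns, which we call \emph{walls}. The walls cut the rest of $B$ into boxes of height $h_k$ and width less than $s_k$, which we call \emph{slots}.
\item On this turn and on every later one, he \emph{seals} each unsealed slot $X$ with $a(X) \ge (1-2\delta)h_k$. To do so, he cuts $X$ into $N$ boxes of height $h_{k-1}$, picks one that is light, and immediately starts a fence of level $k-1$ in it.
\item On every turn he continues to play all the fences that he has started in the slots.
\end{enumerate}
\end{strategy}

See Figure~\ref{fig:fence} for an illustration.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.58]
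\fill[orange!25] (7.5,3.2) rectangle (14,3.8);
\draw[gray] (0,0) rectangle (21,4);
\foreach \x in {1,7.5,14,20.5} \draw[red!70!black,line width=2pt] (\x,0)--(\x,4);
\foreach \x in {8.2,9.2,10.2,11.2,12.2,13.2} \draw[red!70!black,thick] (\x,3.2)--(\x,3.8);
\draw[cyan!70!black,very thick] (9.6,0) to[out=80,in=-100] (10.3,1.9);
\draw[cyan!70!black,very thick] (12,1.8) to[out=100,in=-80] (11.7,3.1);
\draw[cyan!70!black,very thick] (3.5,1) to[out=70,in=-110] (4.2,2.2);
\draw[cyan!70!black,very thick] (17,2.9) to[out=110,in=-80] (16.7,4);
\draw[|-|] (7.5,-0.5)--(14,-0.5) node[midway,below] {$s_k$};
\draw[|-|] (-0.5,0)--(-0.5,4) node[midway,left] {$h_k$};
\end{tikzpicture}
\caption{A fence of level $k$, with Defender in red and Attacker in blue. The middle slot has been sealed by a fence of level $k-1$, which is shaded.}
\label{fig:fence}
\end{figure}

\begin{lemma}\label{lem:holds}
Defender can always follow Strategy~\ref{str:fence}, and Attacker never owns a crossing of $B$. Moreover, every unsealed slot is light at all times.
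\end{lemma}

\begin{proof}
We use induction on $k$. When the fence is started we have $a(B)<h_k \le s_k$. So for $k=0$ there is a row without cells of Attacker, and every crossing meets this row. For $k \ge 1$, the same inequality shows that a suitable residue exists.

Every slot is light when the fence is started, because $B$ is. If a slot is left unsealed at the end of a turn of Defender, then it contains fewer than $(1-2\delta)h_k$ cells of Attacker. She adds at most $q \le \delta h_k$ in her next turn, so it is still light. Hence, when a slot is sealed, one of its $N$ parts contains at most $(1-\delta)h_k/N=(1-\delta)h_{k-1}$ of her cells. This part is light, as required.

A crossing of $B$ owned by Attacker avoids the walls, so it is a crossing of a single slot. By Lemma~\ref{lem:paths}(i) it has at least $h_k$ cells, so this slot is sealed. By the same lemma, it contains a crossing of the box that carries the fence of level $k-1$. This contradicts the induction hypothesis.
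\end{proof}

The key point is that each slot pays for itself.

\begin{lemma}\label{lem:cost}
Let $B$ have width $L$. At all times, the number of cells that Defender has claimed for a fence of level $k$ in $B$ is at most
\[
\sigma_k L + h_k + \rho\, a(B).
\]
More precisely, for $k \ge 1$ the walls have at most $\sigma_k L+h_k$ cells, and he has claimed at most $\rho\,a(X)$ cells in each slot $X$.
\end{lemma}

\begin{proof}
We use induction on $k$. A fence of level $0$ uses $L=\sigma_0 L$ cells, so let $k \ge 1$. There are at most $L/s_k+1$ walls, each with $h_k$ cells. As $h_k/s_k \le \sigma_k$, this gives the bound for the walls.

Nothing is claimed in an unsealed slot. Let $X$ be a sealed slot, and let $B' \subseteq X$ be the box that carries the fence of level $k-1$. Let $a_0$ be the value of $a(X)$ when $X$ was sealed, so that $a_0 \ge (1-2\delta)h_k$. At that moment $B'$ was light. Hence from then on
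\[
a(B') \le h_{k-1} + a(X) - a_0 .
\]
The width of $B'$ is less than $s_k$, and $\sigma_{k-1}s_k \le (1+\delta)h_k+1$. By the induction hypothesis, the number of cells claimed in $X$ is at most
\begin{align*}
\sigma_{k-1}s_k + h_{k-1} + \rho\,a(B')
&\le (1+\delta)h_k + 4h_{k-1} + \rho\bigl(a(X)-a_0\bigr) && (\text{as } \rho \le 2)\\
&\le (1+2\delta)h_k + \rho\bigl(a(X)-a_0\bigr) && (\text{by \eqref{eq:h}})\\
&= \rho(1-2\delta)h_k + \rho\bigl(a(X)-a_0\bigr) && (\text{by \eqref{eq:delta}})\\
&\le \rho\,a(X).
\end{align*}
The slots are disjoint, so summing over them finishes the proof.
\end{proof}

On any of his turns, Defender may also \emph{complete} a fence. This means that he seals all of its unsealed slots and then completes all the fences in its slots. A fence of level $0$ is complete from the start. Completion is always possible, since unsealed slots are light.

\begin{lemma}\label{lem:complete}
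There are constants $A_k$, depending only on $k$ and $\rho$, such that a fence of level $k$ in a box $B$ of width $L$ never uses more than $A_k(L+q)$ cells, even if it is completed. After completion, every crossing of $B$ contains a cell of Defender.
\end{lemma}

\begin{proof}
For $k=0$ we take $A_0=1$. Let $k \ge 1$. The walls have at most $L+N^kq$ cells. There are at most $L/s_k+2$ slots, and by induction each of them uses at most
\begin{equation}\label{eq:F}
F_k := 2A_{k-1}s_k \ge A_{k-1}(s_k+q)
\end{equation}
cells. The total is therefore at most $L+N^kq+2A_{k-1}(L+2s_k)$. Since $s_k \le 2N^k(1+\delta)^kq$, a suitable $A_k$ exists.

A crossing that avoids the walls lies in one slot. It then contains a crossing of the box that carries the completed fence of level $k-1$, so the second statement also follows by induction.
\end{proof}

\section{Keeping all clusters small}\label{sec:clusters}

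We now defend infinitely many bricks at once. Defender cannot pay the initial cost of infinitely many fences, so he starts a fence in a brick only when Attacker has played enough there to cover that cost.

\begin{proposition}\label{prop:bricks}
For every $0<\eps \le 1$ there are an integer $K \ge 96/\eps$ and a constant $A$ such that the following holds for every $q \ge 1$ and $n=Kq$. For any family $\cF$ of bricks, Defender has a strategy in the $q$-cell game with the following properties.
\begin{enumerate}
\item Attacker never owns a crossing of a brick in $\cF$.
\item Defender only claims cells in bricks of $\cF$. At all times he has claimed at most $(1+\eps)a$ cells, and he claims none while $a<n/4$.
\item If $\cF$ is finite, then on any turn Defender may stop following the strategy and claim further cells, so that every crossing of a brick in $\cF$ contains one of his cells. He then has at most $A|\cF|q$ cells in total.
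\end{enumerate}
\end{proposition}

We first fix the parameters. Apply Section~\ref{sec:fences} with $\rho=1+\eps/2$, and let $k \ge 1$ be minimal such that $\sigma_k \le \eps/288$. Write $\sigma=\sigma_k$, $h=h_k$ and $F=F_k$, as defined in \eqref{eq:F}. Both $h/q$ and $F/q$ are bounded in terms of $\eps$. We can therefore choose a multiple $K$ of $N^k$, depending only on $\eps$, such that $n=Kq$ satisfies
\begin{equation}\label{eq:n}
n \ge 96(h+18F)/\eps .
\end{equation}
In particular, $K \ge 96/\eps$ and $n \ge 96h$. Cut every brick lengthwise into $n/h$ boxes of width $3n$ and height $h$, called \emph{bands}.

\begin{strategy}[Defender's strategy for a family of bricks]\label{str:bricks}
On each turn, Defender considers one by one the bricks $R \in \cF$ that are not yet active and have $a(R) \ge n/4$. He \emph{activates} each of them, by starting a fence of level $k$ in a light band of $R$. He chooses this band to be disjoint from all the parallel bands in which he has already started a fence. He also continues to play all the fences started earlier.
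\end{strategy}

\begin{proof}[Proof of Proposition~\ref{prop:bricks}]
We first check that a suitable band exists. At all times, an inactive brick $R \in \cF$ satisfies
\begin{equation}\label{eq:inactive}
a(R)<n/4+q \le n/4+h .
\end{equation}
A band that is not light contains more than $h/2$ cells of Attacker, so $R$ has fewer than $n/(2h)+2$ such bands. Only four other parallel bricks meet $R$, and each of them rules out at most one band. Since $n \ge 12h$, at least one of the $n/h$ bands remains.

By \eqref{eq:inactive}, Attacker has fewer than $n$ cells in an inactive brick of $\cF$, so she cannot cross it. A crossing of an active brick contains a crossing of its chosen band, which she cannot own by Lemma~\ref{lem:holds}. This proves (i).

For (ii), only the bound $(1+\eps)a$ needs proof. Consider any moment of the game. Every cell lies in six bricks, and every active brick contains at least $n/4$ cells of Attacker. So there are at most $24a/n$ active bricks.

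Call a slot of a horizontal fence of level $k$ \emph{exceptional} if it meets the chosen band of an active vertical brick. A horizontal brick meets nine vertical bricks. A vertical band occupies $h \le s_k$ consecutive columns, so it meets at most two slots of a given horizontal fence. Hence each fence has at most $18$ exceptional slots, and each of these uses at most $F$ cells by \eqref{eq:F}.

All the other slots of all the fences of level $k$, horizontal or vertical, are pairwise disjoint. By Lemma~\ref{lem:cost}, they use at most $\rho a$ cells between them. The walls of each fence have at most $3\sigma n+h$ cells. Altogether, Defender has claimed at most
\[
\rho a + \frac{24a}{n}\bigl(3\sigma n+h+18F\bigr)
\le \Bigl(1+\frac{\eps}{2}+\frac{\eps}{4}+\frac{\eps}{4}\Bigr)a = (1+\eps)a
\]
cells, where we used $\sigma \le \eps/288$ and \eqref{eq:n}.

For (iii), Defender activates all the inactive bricks of $\cF$, which is possible by \eqref{eq:inactive}, and then completes every fence. By Lemma~\ref{lem:complete} and Lemma~\ref{lem:paths}(i), the statement holds with $A=A_k(3K+1)$.
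\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
We may assume that $\eps \le 1$. The second player follows Proposition~\ref{prop:bricks} as Defender, with $\cF$ the family of all bricks. After $t$ turns he has claimed at most $(1+\eps)qt \le dt$ cells, so his play is legal. By Lemma~\ref{lem:paths}(ii), a connected set of cells of the first player that meets a block $Q$ lies in $Q^+$. Its diameter is therefore less than $3n=3Kq$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crossing}]
Maker passes in her first turn, and then plays as the second player in Theorem~\ref{thm:clusters}, with $q=b$ and $d=m$. She merely imagines claiming any edges that lie outside the grid. Once the grid is full, either she has a left-to-right path, or the edges of Breaker are those crossed by a top-to-bottom dual path together with possibly some others. By Lemma~\ref{lem:medial}, such a dual path gives a connected set of cells of Breaker whose diameter is at least the number of rows minus one. This is impossible when there are enough rows.

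In skew coordinates, neighbouring hexagons of a Hex board are adjacent cells. A full Hex board is crossed by one of the two players, so the same argument applies.
\end{proof}

\section{Fast win of Breaker in the boosted game}\label{sec:breaker}

Breaker only needs to defend the four bricks around the origin. He does so until he has saved enough to complete them.

\begin{proof}[Proof of Theorem~\ref{thm:breaker}]
After decreasing and renaming $\eps$, we may assume that $b \ge (1+2\eps)m$ with $0<\eps \le 1/2$. Let $q=m+c$, so that Maker claims at most $q$ edges in any turn. Let $K$, $A$ and $n=Kq$ be as in Proposition~\ref{prop:bricks}. The four edges at the origin are the cells $\{0,1\}^2$, so they lie in one block $Q$. Let $\cF$ be the frame of $Q$.

Breaker plays as Defender in Proposition~\ref{prop:bricks}. We check that he can afford this. After the $t$-th turn of Maker we have $a \le mt+c$. If $a<n/4$, then he has claimed nothing. Otherwise,
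\[
c \le q = n/K \le 4a/K \le \eps a/2,
\]
and therefore
\[
bt \ge (1+2\eps)(a-c) \ge (1+2\eps)(1-\eps/2)a \ge (1+\eps)a .
\]
So his play is legal by Proposition~\ref{prop:bricks}(ii).

In round $t^*=\lceil 4Aq/b \rceil$ he uses Proposition~\ref{prop:bricks}(iii). This is legal, because his total is then at most $4Aq \le bt^*$. By Lemma~\ref{lem:medial}, an infinite path from the origin gives a path of cells that starts in $Q$ and leaves $Q^+$. By Lemma~\ref{lem:paths}(ii), it contains a crossing of a brick in $\cF$, and hence an edge of Breaker. So he has won by round
\[
t^* \le 4A(1+c/m)+1. \qedhere
\]
\end{proof}

\section{Maker's win and the polluted board}\label{sec:maker}

Maker uses her boost to rule out short dual cycles around the origin, and Proposition~\ref{prop:bricks} to rule out long ones. We need the following consequence of a theorem of Liggett, Schonmann and Stacey~\cite{LSS}. A site percolation on $\ZZ^2$ is \emph{$j$-dependent} if the states of any two sets of sites at $\ell_\infty$-distance greater than $j$ are independent.

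\begin{theorem}[\cite{LSS}]\label{thm:LSS}
For every $j$ there is $\pi_j<1$ with the following property. In any $j$-dependent site percolation on $\ZZ^2$ in which each site is open with probability at least $\pi_j$, there is almost surely an infinite nearest-neighbour path of open sites.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:maker}]
We may assume that $\eps \le 1$. Let $K$ be as in Proposition~\ref{prop:bricks}, and put $q=b$, $n=Kb$ and $C=3K$. Thus the boost is $3n$.

Call a block \emph{good} if the $7 \times 7$ array of blocks centred at it contains no closed edge. A block is good with probability $p^{49n^2}$, and the good blocks form a $6$-dependent site percolation. By Theorem~\ref{thm:LSS}, if $p$ is close enough to $1$, then almost surely there is an infinite sequence $Q_0,Q_1,\dots$ of distinct good blocks in which consecutive blocks share a side. When $p=1$ all blocks are good, so the argument below also covers $\ZZ^2$ itself, with any origin.

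Maker chooses as the origin $v_0$ an endpoint of an edge $e_0 \in Q_0$. Let $P$ be the horizontal path with $3n$ edges that starts at $v_0$ and goes to the right. By Lemma~\ref{lem:medial}, its cells are within distance $3n$ of $e_0$. They are therefore open, as $Q_0$ is good. Maker claims $P$ in her first turn.

From then on she plays as Defender in Proposition~\ref{prop:bricks}, where $\cF$ is the family of bricks that contain no closed edge. She is only ever asked to claim open edges. By the end of her $(t+1)$-th turn she has claimed at most
\[
3n+(1+\eps)bt \le Cb+mt
\]
edges, so her play is legal.

Suppose that Breaker wins. Then there is a dual cycle that surrounds $P$ and crosses only edges that are closed or belong to Breaker. Let $Z$ be the set of these edges. By Lemma~\ref{lem:medial}(i), $Z$ is a connected set of cells. The horizontal line through $P$ contains an edge of $Z$ to the left of $P$ and another to its right. Hence $Z$ has diameter greater than $3n$.

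By Lemma~\ref{lem:medial}(ii), the edges in $Q_0 \cup Q_1 \cup \dotsb$ form an infinite connected subgraph of $\ZZ^2$ that contains $v_0$. So $Z$ meets some block $Q_i$. Because of its diameter, $Z$ is not contained in $Q_i^+$. By Lemma~\ref{lem:paths}(ii), it contains a crossing of a brick in the frame of $Q_i$. As $Q_i$ is good, this brick has no closed edge. So the brick lies in $\cF$ and the crossing belongs to Breaker, which contradicts Proposition~\ref{prop:bricks}(i).
\end{proof}

\section{Open problems}\label{sec:open}

\begin{description}[leftmargin=2em]
\item[Removing the savings]
The main problem is still to decide whether the stronger player wins under the usual rules. By Theorem~\ref{thm:breaker}, when $b \ge (1+\eps)m$ Breaker only needs to postpone his moves by a number of rounds that depends on $\eps$. The difficulty is that a wall built over several turns can be blocked or followed by Maker before it is finished. The result of~\cite{DF1} quoted after Corollary~\ref{cor:crossing} shows that a proof cannot go through a version of Theorem~\ref{thm:clusters} without savings.

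\item[Savings for the weaker player]
Can a player who may save win the edge game on $\ZZ^2$ with an equal or smaller bias? Our recursion gains nothing when $\rho=1$. The remark below shows that on other boards the right to save can outweigh a smaller bias.

\item[Maker's boost and reserve]
Our strategy for Maker needs an initial boost, and she may have to hold arbitrarily many moves in reserve. Is either of these necessary when $m>b$?
\end{description}

\begin{remark}
Consider the version of the percolation game in which the players claim vertices of $\ZZ^2$, and Maker needs a nearest-neighbour path to infinity. Breaker's blocking circuits are connected in the king's lattice. So by Theorem~\ref{thm:clusters}, Maker wins with savings and a suitable boost whenever $m>b$.

On the other hand, the map $(x,y) \mapsto (x+y,x-y)$ sends Maker's paths to paths of cells with even coordinate sum, and Breaker only has to claim such cells. Take $q$ to be even. Exactly half of the cells of every wall are of this kind. So are at most $s_1/2$ cells of every row claimed at level $0$, and our estimates allow $s_1$ cells for such a row. All of Breaker's costs are therefore halved, and the proof in Section~\ref{sec:breaker} shows that he wins with savings, against any boost, whenever $b>m/2$. Thus, for $m/2<b<m$ and a large enough boost, if exactly one player may save, then that player wins the vertex game.
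\end{remark}

\end{document}
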